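\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=3.3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{Explicit sparse graphs that are hardest to force as minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(H)$ be the number of edges per vertex needed to force $H$ as a minor.
Among graphs $H$ of average degree $d$, the largest value of $c(H)$ is
$$
(0.319\ldots+o_d(1))\,|H|\sqrt{\log d},
$$
but for $d$ fixed and $|H|$ large the known examples are random graphs. We give
a deterministic polynomial time construction that attains this value, constant
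included. The graphs are bipartite and can have any prescribed lower bound on
their girth. We also show that the square of a Ramanujan graph comes within a
factor $\sqrt2$ of the maximum.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\succ H$, and call $H$ a \textsl{minor} of $G$, when the vertices $v$
of $H$ can be represented by disjoint non-empty connected sets
$U_v\subset V(G)$ in such a way that adjacent vertices of $H$ receive sets
joined by an edge of~$G$. The sets $U_v$ are the \textsl{branch sets}. By a
theorem of Mader~\cite{Mader}, any fixed $H$ is forced as a minor by a large
enough average degree, so the following quantity is finite.

\begin{dfn}
The \textsl{extremal function} $c(H)$ is the infimum of those $c$ for which every
non-empty graph $G$ with $e(G)\geq c|G|$ satisfies $G\succ H$.
\end{dfn}

Kostochka~\cite{Kostochka} and Thomason~\cite{T84} showed that $c(K_t)$ has order
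$t\sqrt{\log t}$, and Thomason~\cite{T01} later proved
$c(K_t)=(\alpha+o(1))t\sqrt{\log t}$. The lower bound comes from a random graph,
by the calculation of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}, and $\alpha$
is obtained by optimising its density.

\begin{dfn}
Throughout, $p=0.715\ldots$ is the point of $(0,1)$ at which
$(p/2)/\sqrt{\log(1/(1-p))}$ is largest, $\alpha=0.319\ldots$ is the largest
value, and $q=1-p$.
\end{dfn}

The same constant governs graphs $H$ of average degree~$d$. Myers and
Thomason~\cite{MT} proved that $c(H)=(\alpha+o(1))|H|\sqrt{\log d}$ for every
$d$-regular $H$ with $d\geq|H|^{\tau}$, where $\tau>0$ is fixed. Reed and
Wood~\cite{RW} obtained $c(H)=O(|H|\sqrt{\log d})$ with no restriction on $|H|$,
and Thomason and Wales~\cite{TW} sharpened this to
\begin{equation}\label{E:upper}
c(H)\leq(\alpha+o_d(1))|H|\sqrt{\log d}.
\end{equation}
Norin, Reed, Thomason and Wood~\cite{NRTW} showed that equality holds
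in~\eqref{E:upper} for almost every $H$ of given order and average degree.

The last of these results is proved by counting the graphs $H$, and it does not
exhibit one. Nor do the obvious candidates work. The hypercube is regular, yet
Hendrey, Norin and Wood~\cite{HNW} proved that it has $c(H)=O(|H|)$. A linear
bound also holds for large graphs in any class with strongly sublinear
separators~\cite{HKL,HNW}. There remains the problem of constructing sparse
graphs that attain~\eqref{E:upper}. As far as we know, the literature contains no
construction, for $d$ fixed and $|H|\to\infty$, that attains even its order of
magnitude. (The parallel problem of constructing the host graph $G$ when $H$ is
complete goes back to Mader; see Fox~\cite{Fox}.)

We solve this problem, with the correct constant.

\begin{theorem}\label{T:main}
Given $\epsilon>0$, there exists $d_0(\epsilon)$ with the following property. For
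all integers $d\geq d_0$, $2\leq g\leq\log d$ and $t\geq d^{g+1}$, one can
construct deterministically, in time polynomial in $t$, a bipartite graph $H$ of
order $t$, maximum degree at most $d$ and girth greater than $g$, such that
$$
c(H)\geq\bigl(\alpha\sqrt{\log d}-\epsilon\bigr)\,t.
$$
\end{theorem}

The polynomial does not depend on $d$ or $g$. The average degree of $H$ is
$(1-o_d(1))d$, so equality holds in~\eqref{E:upper}. If girth is of no concern
we may take $g=2$, and the remaining orders $t<d^3$ are covered by~\cite{MT}.

At the price of a factor $\sqrt 2$, there are examples that are easier to
describe. The \textsl{square} $R^2$ of a graph $R$ joins two vertices when their
distance in $R$ is one or two.

\begin{theorem}\label{T:square}
Given $\epsilon>0$, there exists $\lambda_0(\epsilon)>0$ with the following
property. Let $R$ be a $D$-regular graph of order $t\geq2D\geq2$, all of whose
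eigenvalues but the largest have absolute value at most $\lambda D$, where
$\lambda\leq\lambda_0$. Then
$c(R^2)\geq(\alpha-\epsilon)\,t\sqrt{2\log(1/\lambda)}$.
\end{theorem}

If $R$ is a non-bipartite Ramanujan graph, such as one of those of Lubotzky,
Phillips and Sarnak~\cite{LPS}, we may take $\lambda=2/\sqrt D$. Then $R^2$ has
maximum degree at most $d=D^2$, and
$c(R^2)\geq(\alpha/\sqrt2-o_d(1))t\sqrt{\log d}$.

As in~\cite{Fox,NRTW}, our host graph is a blowup of a small random graph~$F$.
In~\cite{NRTW} the randomness of $H$ pays for a union bound over all placements
of the branch sets. When $H$ is given, only the randomness of $F$ is available,
and there is far too little of it. We therefore build $H$ out of overlapping
pieces, arranged so that any placement puts most branch sets of some piece over
\emph{disjoint} parts of~$F$. The union bound is then needed for only one piece
at a time. Assembling a large object from small ones along an expander is an
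idea from coding theory, due to Tanner~\cite{Tanner} and to Sipser and
Spielman~\cite{SS}.

Logarithms are natural, and $|H|$ and $e(H)$ are the numbers of vertices and
edges of~$H$. Two vertex sets are \textsl{joined} if some edge has one end in
each. We shall use the fact that $\log(1/q)>1$, and that
\begin{equation}\label{E:alpha}
p\ell/2=\alpha\sqrt{\log(1/q^{\ell^2})}\qquad\mbox{for all }\ell>0.
\end{equation}

The arrangement of pieces is described by the next two definitions.

\begin{dfn}
A \textsl{$D$-system} on a set $V$ is a finite list $\cB$ of non-empty subsets of
$V$, called \textsl{blocks}, such that each element lies in at most $D$ blocks. A
\textsl{flag} is a pair $(v,B)$ with $v\in B\in\cB$. The system is
\textsl{$(k,\gamma)$-separating} if, for every $S\subset V$ with $|S|\leq k$, at
most $\gamma D|S|$ flags $(v,B)$ satisfy both $v\in S$ and $|B\cap S|\geq2$.
\end{dfn}

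\begin{dfn}
Let $\cB$ be a $D$-system on $V(H)$. The graph $H$ is a
\textsl{$(\Delta,\eta)$-filling} of $\cB$ if it is an edge-disjoint union of
graphs $H_B$, $B\in\cB$, where $H_B$ has vertex set $B$ and maximum degree at
most $\Delta$, and if $e(H)\geq(1-\eta)\Delta D|H|/2$.
\end{dfn}

Thus a filling has maximum degree at most $\Delta D$ and is nearly regular.
Nothing else is asked of the graphs $H_B$. Here are the results
of~\S\ref{sechost} and~\S\ref{secconstruction}, from which
Theorem~\ref{T:main} follows by a choice of parameters.
Theorem~\ref{T:square} is proved in~\S\ref{secsquare}.

\begin{theorem}\label{T:lower}
Let $0<\eta\leq1/10$, and let $k,t$ be integers with $1\leq k\leq\eta t$. Let $H$
be a graph of order $t$ that is a $(\Delta,\eta)$-filling of a
$(k,\gamma)$-separating $D$-system. Suppose that the real number $\ell\geq1$
satisfies
$$
2\gamma\ell\leq\eta\qquad\mbox{and}\qquad
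\eta\Delta q^{\ell^2}\geq4\ell\log(\ell t/k).
$$
Then $c(H)\geq(1-10\eta)\,p\ell t/2$.
\end{theorem}

\begin{theorem}\label{T:build}
There are absolute constants $d_1$ and $C_1$ with the following property. Let
$d,g,t$ be integers with $d\geq d_1$, $2\leq g\leq L=\log d$ and
$t\geq d^{g+1}$, and let $k=\ceil{t/d^{g+1}}$. Then in time polynomial in $t$
one can construct
\begin{enumerate}
\item a $(k,2/L^2)$-separating $D$-system on $t$ elements, for some
$D\leq\exp(C_1(\log L)^3)$, and
\item a $(\floor{d/D},1/L)$-filling of it that is bipartite and has girth
greater than~$g$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $H$ be the graph given by Theorem~\ref{T:build}, and put
$\Delta=\floor{d/D}$, $\eta=1/L$ and $\gamma=2/L^2$. The maximum degree of $H$ is
at most $\Delta D\leq d$, and its average degree is at least
$(1-\eta)(d-D)=(1-o_d(1))d$. Define $\ell>0$ by $q^{\ell^2}=L^4/\Delta$. Since
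$\log(\Delta/L^4)=L-O((\log L)^3)$, we have $1\leq\ell\leq\sqrt L$ if $d_0$ is
large.

We check the hypotheses of Theorem~\ref{T:lower}, again taking $d_0$ large.
Certainly $\eta\leq1/10$ and $1\leq k\leq2t/d^{g+1}\leq\eta t$. Also
$2\gamma\ell\leq4L^{-3/2}\leq\eta$. Finally $t/k\leq d^{g+1}$, so
$\log(\ell t/k)\leq(g+2)L\leq2L^2$, and hence
$$
4\ell\log(\ell t/k)\leq8L^{5/2}\leq L^3=\eta\Delta q^{\ell^2}.
$$
Theorem~\ref{T:lower} and~\eqref{E:alpha} now give
$$
\frac{c(H)}{t}\geq\Bigl(1-\frac{10}{L}\Bigr)\alpha\sqrt{L-O((\log L)^3)}
=\alpha\sqrt L-O\Bigl(\frac{(\log L)^3}{\sqrt L}\Bigr),
$$
and the error term is less than $\epsilon$ when $d_0$ is large.
\end{proof}

\section{The Host Graph}\label{sechost}

In this section we prove Theorem~\ref{T:lower}. We need a graph of density
about $p$, with nearly $\ell t$ vertices, that has no $H$ minor.

Consider first what happens in a genuinely random graph of this order. Most
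placements use branch sets of size about $\ell$, and two such sets fail to be
joined with probability about $q^{\ell^2}$. So a given placement succeeds with
probability roughly $\exp(-q^{\ell^2}e(H))$, while there are roughly
$\exp(\ell t\log t)$ placements. This is the first moment argument
of~\cite{BCE,MT}. It gives the right answer so long as
$\log\log t=o(\log d)$, but it gives nothing when $d$ is fixed. Indeed, the
random graph then contains every $H$ of maximum degree $d$ as a subgraph with
high probability~\cite{AF}.

Passing to a blowup of a random graph $F$ of order $N$ replaces $\log t$ by
$\log N$ in the count. The cost is that different branch sets now lie over the
same vertices of $F$, so the events that they are joined are no longer
independent. The separating property restores independence inside a block.

\subsection{Blowups}

We begin by recording what a minor in the blowup looks like in~$F$.

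\begin{dfn}
Let $H$ have order $t$, and let $\eta$, $k$ and $\ell$ be given. A
\textsl{shadow} of $H$ in a graph $F$ is a family of non-empty sets
$X_v\subset V(F)$, $v\in V(H)$, such that
\begin{enumerate}
\item $\sum_v|X_v|\leq(1-5\eta)\ell t$,
\item for each $x\in V(F)$ the set $S_x=\{v:x\in X_v\}$ has size at most $k$, and
\item $X_u$ and $X_v$ are joined in $F$ whenever $uv\in E(H)$.
\end{enumerate}
\end{dfn}

Note that $\sum_x|S_x|=\sum_v|X_v|\leq\ell t$ for any shadow.

\begin{lemma}\label{L:blowup}
Let $H$ have order $t$, let $0<\eta\leq1/10$, let $\ell\geq1$, and let $k$ be an
integer with $1\leq k\leq\eta t$. Put $N=\floor{(1-5\eta)\ell t/k}$, so that
$2\leq N+1\leq\ell t/k$. Suppose that, with probability at least $1/2$, the
random graph $F=G(N,p)$ contains no shadow of~$H$. Then
$c(H)\geq(1-10\eta)\,p\ell t/2$.
\end{lemma}

\begin{proof}
The variance of $e(F)$ is at most $N^2/8$, so by Chebyshev's inequality
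$e(F)\geq p\binom N2-N$ with probability at least $7/8$. Choose $F$ satisfying
this inequality and containing no shadow. Form $G$ by replacing each vertex of
$F$ by an independent set of $k$ vertices, and each edge by a complete bipartite
graph.

Suppose that $G\succ H$, with branch sets $U_v$, and let $X_v$ be the image of
$U_v$ in~$F$. The $U_v$ are disjoint, so $\sum_v|X_v|\leq kN$ and no vertex of
$F$ lies in more than $k$ of the~$X_v$. Every edge of $G$ maps to an edge
of~$F$. Thus the $X_v$ form a shadow, contrary to the choice of~$F$.

Therefore $c(H)\geq e(G)/|G|=k\,e(F)/N$. Using $2/p<3$ and $k\leq\eta\ell t$, we
obtain
$$
c(H)\geq\frac p2\,k(N-4)\geq\frac p2\bigl((1-5\eta)\ell t-5k\bigr)
\geq(1-10\eta)\frac{p\ell t}{2},
$$
as claimed.
\end{proof}

\subsection{One block at a time}

The number of blocks may be enormous compared with $N$, and the graphs $H_B$ may
all be different. So we cannot expect one graph $F$ to resist every block. It
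will be enough that $F$ resists most of them.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $N$ and $F=G(N,p)$ be as in Lemma~\ref{L:blowup}. Write $M=\Delta Dt/2$, so
that $(1-\eta)M\leq e(H)\leq M$.

Fix a block $B$. A \textsl{layout} of $B$ is a family $Y=(Y_v:v\in B)$ of
pairwise disjoint, possibly empty, subsets of $V(F)$, each of size at
most~$2\ell$. Let $J(Y)$ be the set of edges $uv$ of $H_B$ for which $Y_u$ and
$Y_v$ are non-empty and $|Y_u|+|Y_v|\leq2\ell$. This set does not depend on the
edges of~$F$. Call $B$ \textsl{bad} if it has a layout $Y$ such that
$|J(Y)|\geq\eta\Delta|B|$, and such that $Y_u$ and $Y_v$ are joined in $F$ for
every $uv\in J(Y)$.

If $uv\in J(Y)$ then $|Y_u||Y_v|\leq\ell^2$, so $Y_u$ and $Y_v$ are joined with
probability at most $1-q^{\ell^2}$. Because the sets of a layout are disjoint,
these events are independent for different $uv\in J(Y)$. There are at most
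$(N+1)^{2\ell|B|}\leq(\ell t/k)^{2\ell|B|}$ layouts. By the second hypothesis on
$\ell$, the probability that $B$ is bad is therefore at most
$$
\Bigl((\ell t/k)^{2\ell}\exp\bigl(-\eta\Delta q^{\ell^2}\bigr)\Bigr)^{|B|}
\leq(\ell t/k)^{-2\ell|B|}\leq(k/t)^2\leq\eta^2.
$$
By Markov's inequality, with probability at least $1-\eta$ we have
\begin{equation}\label{E:bad}
\sum_{B\ \mathrm{bad}}e(H_B)\leq\eta M.
\end{equation}
In view of Lemma~\ref{L:blowup}, it suffices to show that a graph $F$
satisfying~\eqref{E:bad} contains no shadow of~$H$.

Suppose, then, that $(X_v)$ is a shadow in such a graph. We discard three kinds
of edge of~$H$. First, discard each edge $uv$ with $|X_u|+|X_v|>2\ell$. Since
$$
\sum_{uv\in E(H)}\bigl(|X_u|+|X_v|\bigr)\leq\Delta D\sum_v|X_v|
\leq2\ell(1-5\eta)M,
$$
there are at most $(1-5\eta)M$ of these.

Secondly, call a flag $(v,B)$ \textsl{crowded} if $X_v$ meets $X_u$ for some
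other vertex $u\in B$. In that case there is some $x\in V(F)$ with $v\in S_x$ and
$|B\cap S_x|\geq2$. Each $S_x$ has size at most $k$, so the separating property
shows that the number of crowded flags is at most
$\gamma D\sum_x|S_x|\leq\gamma D\ell t$. For each crowded flag $(v,B)$, discard
the edges of $H_B$ at~$v$. This removes at most
$\Delta\gamma D\ell t=2\gamma\ell M\leq\eta M$ edges.

Thirdly, discard all edges of $H_B$ for each bad block~$B$. By~\eqref{E:bad} this
removes at most $\eta M$ edges.

The number of surviving edges is at least
$$
(1-\eta)M-(1-5\eta)M-2\eta M=\eta\Delta Dt\geq\eta\Delta\sum_{B}|B|.
$$
So there is a block $B$ for which at least $\eta\Delta|B|$ edges of $H_B$
survive. In particular $B$ is not bad. For $v\in B$, put $Y_v=X_v$ if $(v,B)$ is
not crowded and $|X_v|\leq2\ell$, and put $Y_v=\emptyset$ otherwise. Then $Y$ is
a layout of $B$, and $J(Y)$ contains every surviving edge of~$H_B$. Moreover, if
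$uv\in J(Y)$ then $Y_u=X_u$ and $Y_v=X_v$ are joined in $F$, since $(X_v)$ is a
shadow. Hence $B$ is bad after all, and this contradiction completes the proof.
\end{proof}

\section{The Construction}\label{secconstruction}

We want blocks that are large enough to carry graphs of degree close to $d$ and
of large girth, with each vertex in only $d^{o(1)}$ of them. At the same time, a
set containing a small but fixed proportion of the vertices should seldom meet a
block twice. These are the properties of an unbalanced lossless expander, and we
use the explicit ones of Capalbo, Reingold, Vadhan and Wigderson. Their theorem
is phrased in terms of lossless conductors. In the language of graphs it reads as
follows.

\begin{theorem}[{\cite[Section~7]{CRVW}}]\label{T:crvw}
There is an absolute constant $C$ with the following property. Let
$n\geq T\geq4$ be powers of two and let $0<\delta<1/2$. Then there is a bipartite
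multigraph with vertex classes $A$ and $Z$, where $|A|=n$ and $|Z|=n/T$, such
that
\begin{enumerate}
\item all vertices of $A$ have the same degree
$D\leq\exp\bigl(C\log^3(\delta^{-1}\log T)\bigr)$, and
\item every $S\subset A$ with $|S|\leq\delta n/(CTD)$ has at least
$(1-\delta)D|S|$ distinct neighbours in~$Z$.
\end{enumerate}
It can be constructed deterministically in time polynomial in $n$, $D$ and
$1/\delta$.
\end{theorem}

The blocks are then filled greedily, in the manner of the classical constructions
of graphs of large girth (compare Erd\H{o}s and Sachs~\cite{ES}). We can afford
such a crude method because Theorem~\ref{T:lower} cares only about the degrees in
the graphs~$H_B$.

\begin{lemma}\label{L:fill}
Let $\cB$ be a $D$-system with $b$ blocks and $f$ flags on a set $V$. Let
$\Delta\geq1$ and $d,g\geq2$ be integers with $\Delta D\leq d$. Then, in time
polynomial in $|V|$ and $b$, one can find edge-disjoint graphs $H_B$ on the
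blocks, each of maximum degree at most $\Delta$, whose union $H$ is bipartite,
has girth greater than $g$, and satisfies
$$
e(H)\geq\frac\Delta2\Bigl(f-\sqrt{bf}-4bd^{g-1}\Bigr).
$$
\end{lemma}

\begin{proof}
We first choose the bipartition. Give the vertices signs $\sigma(v)=\pm1$ one at
a time, and write $\sigma(B)$ for the sum of the signs so far given in~$B$. On
reaching $v$, choose its sign so that $\sigma(v)\sum_{B\ni v}\sigma(B)\leq0$.
This step increases $\sum_B\sigma(B)^2$ by at most the number of blocks
containing~$v$. So at the end $\sum_B\sigma(B)^2\leq f$, and by the
Cauchy--Schwarz inequality $\sum_B|\sigma(B)|\leq\sqrt{bf}$. Let $B^+$ and $B^-$
be the sets of positive and negative vertices of~$B$.

Begin with every $H_B$ empty. Say that $v\in B$ is \textsl{open} in $B$ if its
degree in $H_B$ is less than~$\Delta$. As long as some block $B$ has open
vertices $u\in B^+$ and $v\in B^-$ whose distance in the current union $H$ is at
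least $g$ (possibly infinite), add the edge $uv$ to~$H_B$. Since $g\geq2$, no edge
is added twice, so there are fewer than $|V|^2$ steps. The final graph $H$ is
bipartite and has maximum degree at most $\Delta D\leq d$. The last edge added to
any cycle closes a path of length at least $g$, so the girth exceeds~$g$.

Consider a block $B$ when the process stops. If no vertex of $B^+$ is open, then
$e(H_B)=\Delta|B^+|$. If some $u\in B^+$ is open, then all open vertices of $B^-$
are within distance $g-1$ of~$u$. There are at most
$1+d+\dots+d^{g-1}\leq2d^{g-1}$ such vertices, so
$e(H_B)\geq\Delta(|B^-|-2d^{g-1})$. In either case
$$
e(H_B)\geq\Delta\Bigl(\frac{|B|-|\sigma(B)|}{2}-2d^{g-1}\Bigr).
$$
Summing over the blocks gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:build}]
All inequalities below hold provided $d_1$ is large. Let $n$ and $T$ be the
powers of two with $t\leq n<2t$ and $d^g\leq T<2d^g$, and let $\delta=1/L^2$.
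Note that $4\leq T\leq n$. Apply Theorem~\ref{T:crvw}. Since $g\leq L$ we have
$\delta^{-1}\log T\leq L^5$, so $D\leq\exp(C_1(\log L)^3)$ with $C_1=125C$. In
particular $4CL^2D\leq d$, and therefore
$$
k\leq\frac{2t}{d^{g+1}}\leq\frac{t}{2CL^2Dd^{g}}\leq\frac{\delta n}{CTD}.
$$
Thus property~(2) of Theorem~\ref{T:crvw} applies to every set of size at
most~$k$.

Let $V$ consist of $t$ vertices of~$A$. For each $z\in Z$ that has a neighbour in
$V$, take the set of its neighbours in $V$ as a block. This gives a $D$-system
with $b\leq n/T\leq2t/d^g$ blocks. Applying property~(2) to single vertices, we
see that the number $f$ of flags satisfies $(1-\delta)Dt\leq f\leq Dt$.

Let $S\subset V$ with $|S|\leq k$. We have $\sum_B|B\cap S|\leq D|S|$, and at
least $(1-\delta)D|S|$ blocks meet~$S$. So the sum of $|B\cap S|-1$, over the
blocks that meet $S$, is at most $\delta D|S|$. Since $j\leq2(j-1)$ for
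$j\geq2$, it follows that
$$
\sum_{B\,:\,|B\cap S|\geq2}|B\cap S|\leq2\delta D|S|.
$$
Hence the system is $(k,2/L^2)$-separating.

Now apply Lemma~\ref{L:fill} with $\Delta=\floor{d/D}$. As $g\geq2$, we have
$\sqrt{bf}\leq2Dt/d$ and $4bd^{g-1}\leq8Dt/d$. So
$$
e(H)\geq\Bigl(1-\delta-\frac{10}{d}\Bigr)\frac{\Delta Dt}{2}
\geq\Bigl(1-\frac1L\Bigr)\frac{\Delta Dt}{2},
$$
and $H$ is a $(\Delta,1/L)$-filling. Each of $n$, $b$, $D$ and $1/\delta$ is at
most $2t$, so the running time is polynomial in~$t$.
\end{proof}

\section{Squares of Expanders}\label{secsquare}

In $R^2$ every neighbourhood $\Gamma(z)$ of $R$ is a clique, and these cliques
play the part of the blocks. An eigenvalue bound does not make them separating.
It does show that few \emph{pairs} in a typical neighbourhood have overlapping
sets $X_v$. That is enough, because a subset of a clique is again a clique.

\begin{proof}[Proof of Theorem~\ref{T:square}]
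Let $A$ be the adjacency matrix of $R$, and put $\rho=\lambda^2$. Taking the
trace of $A^2$ gives $tD\leq D^2+t\rho D^2$. Since $t\geq2D$, it follows that
$\rho\geq1/(2D)\geq1/t$. So $k=\floor{\rho t}$ satisfies $k\geq1$ and
$k\geq\rho t/2$.

Let $L=\log(1/\rho)$ and $\eta=1/L$, and define $\ell>0$ by
$q^{\ell^2}=\rho L^5$. If $\lambda_0$ is small then $\eta\leq1/10$,
$k\leq\eta t$ and $1\leq\ell\leq\sqrt L$. Let $N$ and $F=G(N,p)$ be as in
Lemma~\ref{L:blowup}. Then $\log(N+1)\leq\log(2\ell/\rho)\leq2L$.

Put $s=\ceil{\rho^{-1}L^{-5/2}}$, and note that $s\geq2$. The probability that $F$
has $s$ disjoint, pairwise joined sets, each of size at most $\ell$, is at most
$$
(N+1)^{\ell s}\exp\Bigl(-q^{\ell^2}\binom s2\Bigr)
\leq\exp\Bigl(s\bigl(2L^{3/2}-L^{5/2}/4\bigr)\Bigr)<\frac12.
$$
We claim that any shadow $(X_v)$ of $R^2$ includes $s$ such sets.

Let $W=\{v:|X_v|\leq\ell\}$. The first condition on a shadow gives
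$|W|\geq5\eta t$. For $z\in V(R)$ let $w_z=|\Gamma(z)\cap W|$. Then
$\sum_zw_z=D|W|$, so
$$
\sum_zw_z^2\geq25\eta^2D^2t.
$$
Let $m_z$ be the number of ordered pairs $(u,v)$ of vertices in
$\Gamma(z)\cap W$ with $X_u\cap X_v\neq\emptyset$, the pairs with $u=v$ included.
Each such pair lies inside some $S_x$. Splitting the indicator vector of $S_x$
into its constant part and the orthogonal remainder, and using
$|S_x|\leq\rho t$, we obtain
$$
\sum_zm_z\leq\sum_x\|A\mathbf 1_{S_x}\|^2
\leq\sum_xD^2\Bigl(\frac{|S_x|^2}{t}+\rho|S_x|\Bigr)\leq2\rho D^2\ell t.
$$
So there is a vertex $z$ with $w_z>0$ and
$w_z^2/m_z\geq25\eta^2/(2\rho\ell)\geq\rho^{-1}L^{-5/2}$.

Form a graph on $\Gamma(z)\cap W$ in which distinct $u$ and $v$ are adjacent when
$X_u$ meets~$X_v$. It has $w_z$ vertices and $(m_z-w_z)/2$ edges. By Tur\'an's
theorem it has an independent set of size at least $w_z^2/m_z$, and hence one of
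size~$s$. The corresponding sets $X_v$ are disjoint and have size at most~$\ell$.
They are pairwise joined, because $\Gamma(z)$ is a clique of~$R^2$. This proves
the claim.

Lemma~\ref{L:blowup} and~\eqref{E:alpha} now give
$c(R^2)\geq(1-10/L)\,\alpha t\sqrt{L-5\log L}$. This is at least
$(\alpha-\epsilon)t\sqrt L$ if $\lambda_0$ is small.
\end{proof}

\section{Further questions}

Both of our arguments need $H$ to contain dense subgraphs whose order is bounded
in terms of~$d$, or which can be handled as if it were. This is why the girth in
Theorem~\ref{T:main} may grow with $d$ but not with~$t$. We do not know how to
construct graphs that attain~\eqref{E:upper} and have girth of order
$\log_d t$. For the same reason, Theorem~\ref{T:square} says nothing about $R$
itself, and we have not been able to decide whether every $d$-regular Ramanujan
graph $R$ has $c(R)$ of order $|R|\sqrt{\log d}$.

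It is $H$ that we have made explicit. The graph $F$ from which the host is blown
up is still found by a probabilistic argument. Its order is bounded in terms of
$d$, whereas for $H=K_t$ it would have to grow with~$t$. So our method does not
bear on the problem, considered in~\cite{Fox}, of constructing the extremal graphs
for complete minors.

\end{document}
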